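\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red,hypertexnames=false,breaklinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ker}{\mathrm{Ker}}

\begin{document}

\title[From local decay to Gaussian estimates]{Gaussian heat kernel estimates on vector bundles: from local decay to global bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
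We give a short proof of the theorem of Coulhon, Devyver and Sikora which characterises Gaussian heat kernel upper estimates for generalised Schr\"odinger operators on doubling manifolds by strong subcriticality and by the absence of $L^p$ harmonic sections. The large part of the potential is handled by one $L^2$ inequality between powers of resolvents, followed by finitely many applications of Duhamel's formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Preliminaries}

The heat semigroup on differential forms has no positivity, and when the curvature has a sizeable negative part, the scalar semigroup that dominates it may grow exponentially. Gaussian upper estimates for all time were obtained by Coulhon and Zhang \cite{CZ} when the negative part of the Ricci curvature is globally small. Devyver \cite{D2} removed the restriction on its size, assuming a Sobolev inequality and Euclidean volume growth. Coulhon, Devyver and Sikora \cite{CDS} then characterised these estimates on doubling manifolds, for potentials whose negative part is only small at infinity. For scalar operators there are other methods, based on positivity (see \cite{T}, \cite{D3}, \cite{GP}). Later work on bundles, such as \cite{D4} and \cite{KP}, studies what remains true in the presence of harmonic sections, and we know of no proof of the main theorem of \cite{CDS} other than the original one. The purpose of this article is to give a shorter and more elementary proof. We begin with the setting, which is that of \cite{CDS}.

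Throughout, $M$ is a complete, connected, non-compact Riemannian manifold with distance $d$ and a base point $x_0$, and $\mu$ is a measure with smooth positive density. We write $V(x,r)$ for the measure of the ball of centre $x$ and radius $r$, $\Delta\geq 0$ for the weighted Laplacian, and $p_t$ for its heat kernel. The symbol $\lesssim$ stands for an inequality up to a constant factor. For $c>0$, set
$$
g^c_t(x,y)=\frac{1}{V(x,\sqrt t)}\exp\left(-c\,\frac{d^2(x,y)}{t}\right),\qquad \gamma(t)=\frac{1}{V(x_0,\sqrt{1+t})}.
$$
We use the volume doubling property in the following equivalent form: for some $\nu>0$,
\begin{equation}\label{VD}\tag{$V\!D$}
V(x,r)\lesssim (r/s)^\nu\, V(x,s),\qquad \forall x\in M,\ r\geq s>0.
\end{equation}
The Gaussian upper estimate on functions reads: for some $c>0$,
\begin{equation}\label{UE}\tag{$U\!E$}
p_t(x,y)\lesssim g_t^c(x,y),\qquad\forall t>0,\ x,y\in M.
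\end{equation}
We also consider the volume conditions
\begin{equation}\label{VL}\tag{$V\!L_\kappa$}
V(x_0,r)\gtrsim r^\kappa,\qquad\forall r\geq1,
\end{equation}
and, for $1<p\leq\infty$,
\begin{equation}\label{Vp}\tag{$V^p$}
\int_0^\infty\gamma(t)^{1-\frac1p}\,dt<\infty.
\end{equation}
If \eqref{VL} holds with $\kappa>2$, then $\gamma(t)\lesssim(1+t)^{-\kappa/2}$, so that \eqref{Vp} holds for $\frac{\kappa}{\kappa-2}<p\leq\infty$.

Let $E\to M$ be a Riemannian vector bundle of finite rank with a metric connection $\nabla$, and let $\bar\Delta=\nabla^*\nabla$, the adjoint being taken with respect to $\mu$. A \emph{generalised Schr\"odinger operator} is an operator $\cL=\bar\Delta+\cR$, where $\cR$ is an $L^\infty_{loc}$ field of symmetric endomorphisms of $E$. We write $\cR=\cR_+-\cR_-$ for the fibrewise decomposition into positive and negative parts, and, for $\omega\in C_0^\infty(E)$,
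$$
Q_\cL(\omega)=\langle\cL\omega,\omega\rangle,\qquad Q_+(\omega)=\langle(\bar\Delta+\cR_+)\omega,\omega\rangle.
$$
As in \cite{CDS}, $\cL$ is always assumed to be non-negative, that is $Q_\cL\geq0$. Non-negative operators are identified with their Friedrichs extensions. One calls $\cL$ \emph{strongly subcritical} if $Q_\cL\geq\eta\, Q_+$ for some $\eta\in(0,1)$. The space of $\omega\in L^p(E)$ such that $\cL\omega=0$ in the sense of distributions is denoted by $\Ker_{L^p}(\cL)$ (see also Remark \ref{generator}).

If $S$ is a bounded operator on $L^2(E)$, then $\|S\|$ is its norm. Given a locally bounded function $\Phi\geq0$, we write $\|S(x,y)\|\leq\Phi(x,y)$ if $S$ has a kernel whose norm is a.e.\ at most $\Phi$. By the Dunford--Pettis theorem, this amounts to
\begin{equation}\label{weak}
|\langle S\omega,\xi\rangle|\leq\iint \Phi(x,y)\,|\omega(y)|\,|\xi(x)|\,d\mu(x)d\mu(y)
\end{equation}
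for all compactly supported $\omega,\xi\in L^2(E)$. In this form, kernel bounds can be composed, integrated and passed to strong limits. The estimate under study is: for some $c>0$,
\begin{equation}\label{UEL}\tag{$U\!E_{\cL}$}
\|e^{-t\cL}(x,y)\|\lesssim g^c_t(x,y),\qquad\forall t>0.
\end{equation}

Finally, $\cR_-$ satisfies condition \eqref{K} if $M$ is non-parabolic, with Green function $G=\int_0^\infty p_t\,dt$, and for some compact set $K_0$,
\begin{equation}\label{K}\tag{$K$}
\theta:=\sup_{x\in M}\int_{M\setminus K_0}G(x,y)\,\|\cR_-(y)\|\,d\mu(y)<1.
\end{equation}

\subsection{The result}

We shall prove the following statement, which is \cite[Theorem 1.1]{CDS}.

\begin{Thm}[Coulhon, Devyver, Sikora]\label{main}
Suppose that $(M,\mu)$ satisfies \eqref{VD}, \eqref{UE}, and \eqref{VL} for some $\kappa>2$. For a non-negative generalised Schr\"odinger operator $\cL=\bar\Delta+\cR$ with $\cR_-$ satisfying \eqref{K}, these three properties are equivalent:
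\begin{enumerate}
\item[i)] the Gaussian estimate \eqref{UEL};
\item[ii)] the strong subcriticality of $\cL$;
\item[iii)] the vanishing of $\Ker_{L^p}(\cL)$ for one, or for every, $p\in\left(\frac{\kappa}{\kappa-2},\infty\right)$.
\end{enumerate}
When $\kappa>4$, they are also equivalent to $\Ker_{L^2}(\cL)=\{0\}$.
\end{Thm}

\begin{Rem}\label{nonpar}
Our proof of i)$\Leftrightarrow$ii) uses \eqref{VL} only through $(V^\infty)$, which holds on every complete non-parabolic manifold \cite[Chapter 11]{Gbook}. This equivalence is therefore true without \eqref{VL}. In that generality, ii)$\Rightarrow$i) is \cite[Remark 1.5]{CDS}, and the converse is stated in \cite[Corollary 1.6]{CDS} for scalar operators.
\end{Rem}

\subsection{Strategy for the proof of the main result}

We start from the same decomposition as \cite{CDS}. Set
$$
\cW_0=\mathbf 1_{K_0}\cR_-,\qquad \cB=\cW_0^{1/2},\qquad \cH=\cL+\cW_0,\qquad W=\mathbf 1_{M\setminus K_0}\|\cR_-\|.
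$$
Thus $\cB$ is bounded and supported in $K_0$, and the potential of $\cH$ is bounded below by the scalar function $-W$.

The difficult implication is ii)$\Rightarrow$i). In \cite{CDS}, the operators $(\cH+\lambda)^{-1}\cW_0$ are shown to be compact on $L^\infty$, norm continuous down to $\lambda=0$, and of spectral radius less than one. This gives weighted $L^p\to L^\infty$ bounds for the resolvent of $\cL$. These are turned into an on-diagonal estimate by complex interpolation, finite propagation speed and an iteration built on \cite{BCS}, and then into \eqref{UEL} by the Davies--Gaffney estimates and \cite{Sik}. None of these steps is needed here. We go instead through the \emph{local decay} estimate
\begin{equation}\label{LD}\tag{$LD_{\cL}$}
\|\cB e^{-t\cL}\cB\|\lesssim\gamma(t),\qquad\forall t>0,
\end{equation}
which only involves $L^2$ norms on the fixed compact set $K_0$.

\begin{itemize}
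\item The implication ii)$\Rightarrow$i) has three steps.
\begin{enumerate}
\item H\"older's inequality in the Feynman--Kac formula gives $(U\!E_\cH)$, hence $(LD_\cH)$.
\item Under ii), $\|\cB(\cL+\lambda)^{-n-1}\cB\|\lesssim\|\cB(\cH+\lambda)^{-n-1}\cB\|$ uniformly in $\lambda>0$. This Hilbert space inequality is the main point, and it turns $(LD_\cH)$ into \eqref{LD}.
\item We expand $e^{-t\cL}$ by Duhamel's formula a fixed number of times on each side. The explicit terms are Gaussian. The remainder involves $\cL$ only through $\cB e^{-s\cL}\cB$, so \eqref{LD} controls it. No series has to be summed.
\end{enumerate}
\item The other implications are read off the Birman--Schwinger operator $\cA_0=\cB\cH^{-1}\cB$, a norm convergent integral of Hilbert--Schmidt operators.
\end{itemize}

Several ingredients are borrowed. The estimate $(U\!E_\cH)$ is \cite[Proposition 2.3]{CDS}, with a different proof. The links between $\cA_0$, subcriticality and harmonic sections come from \cite{D2} and \cite[Lemmas 3.1 and 4.7]{CDS}; we reprove them without the homogeneous Sobolev space used there. The use of H\"older's inequality and Khas'minskii's lemma in step (1) is classical in $\mathbb R^n$: see \cite[Section B.1]{Si}, and \cite[Theorem 2.2]{Z2}, where the idea is credited to Sturm. We adapt it to doubling spaces by a pointwise form of Coulhon's extrapolation argument \cite{Co}. Obtaining local decay from derivatives of the resolvent is familiar in scattering theory \cite{JK}, and step (2) has a commutative analogue in renewal theory \cite{CNW}. Lemma \ref{conv} is a parabolic $3G$-type inequality, as in \cite{Z1} and \cite{GP}, and Lemma \ref{liouville} is Yau's argument \cite{Y} after a Doob transform. What we believe to be new is the reduction of \eqref{UEL} to \eqref{LD}, and the proof of \eqref{LD} by Lemma \ref{powers}.

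Besides basic operator theory, we use the following four classical facts. Here $\cP=\bar\Delta+\cV$ is a generalised Schr\"odinger operator, possibly scalar, and $U\geq0$ is a bounded Borel function.

\begin{enumerate}
\item[(a)] \emph{Local regularity.} If $\omega\in L^p_{loc}$ for some $p>1$ and $\cP\omega\in L^\infty_{loc}$, then $\omega\in W^{2,s}_{loc}$ for all $s<\infty$; in particular $\omega$ is $C^1$.

\item[(b)] \emph{Kato's inequalities and domination} (\cite{HSU}, \cite[Section 5]{BMS}, \cite[Chapter VII]{Gu}). For $\omega$ as in (a), $|\nabla|\omega||\leq|\nabla\omega|$ a.e., and $\Delta|\omega|\leq(\bar\Delta\omega,\omega/|\omega|)$ weakly, the right-hand side being $0$ where $\omega=0$. If $\cV\geq-U$, then $|e^{-t\cP}\omega|\leq e^{-t(\Delta-U)}|\omega|$ for all $\omega\in L^2(E)$.

\item[(c)] \emph{The Feynman--Kac formula and Khas'minskii's lemma} (\cite{Si}, \cite{Gu}). If $(X_t)$ is the diffusion with transition density $p_t$, then
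$$e^{-t(\Delta-U)}u(x)=\mathbb E_x\big[e^{\int_0^tU(X_s)\,ds}u(X_t)\big].$$
If $a=\sup_x\int G(x,y)U(y)\,d\mu(y)<1$, then $e^{-t(\Delta-U)}1\leq(1-a)^{-1}$.

\item[(d)] \emph{Convergence of forms} \cite[Theorem VIII.3.6]{Ka}. If $Q_{\cP_j}\geq Q_\cP\geq0$ and $Q_{\cP_j}\to Q_\cP$ pointwise on $C_0^\infty(E)$, then the Friedrichs extensions converge in the strong resolvent sense, so that $e^{-t\cP_j}\to e^{-t\cP}$ strongly.
\end{enumerate}

\subsection{Plan of the paper}

Section \ref{sec-dom} contains step (1).

Section \ref{sec-harm} expresses ii) and iii) in terms of $\cA_0$.

Sections \ref{sec-decay} and \ref{sec-gauss} contain steps (2) and (3).

Section \ref{sec-proof} assembles the proof of Theorem \ref{main}.

In Sections \ref{sec-dom} to \ref{sec-gauss}, the standing assumptions are \eqref{VD}, \eqref{UE}, \eqref{K}, $\cL\geq0$, and $(V^\infty)$, that is, the integrability of $\gamma$. We fix an integer $n>\nu/2$.

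\section{Domination and semigroups}\label{sec-dom}

We first collect some elementary inequalities. Two standard consequences of \eqref{VD} are that, for all $\delta,c>0$,
\begin{equation}\label{swap}
V(y,\sqrt t)\lesssim e^{\delta d^2(x,y)/t}\,V(x,\sqrt t)
\end{equation}
and
\begin{equation}\label{mass}
\int_M\big(g_t^c(x,z)+g_t^c(z,x)\big)\,d\mu(z)\lesssim1.
\end{equation}
By \eqref{swap} and \eqref{VD},
\begin{equation}\label{point}
g_t^c(x,z)+g_t^c(z,x)\lesssim \frac1{V(z,\sqrt t)}\lesssim\gamma(t),\qquad\forall t\geq1,\ x\in M,\ z\in K_0.
\end{equation}
Using \eqref{mass} for $t\leq1$ and \eqref{point} for $t\geq1$, we get
\begin{equation}\label{massK}
\int_{K_0}\big(g_t^c(x,z)+g_t^c(z,x)\big)\,d\mu(z)\lesssim\gamma(t),\qquad\forall t>0,\ x\in M.
\end{equation}
Schur's test then shows that, for any non-negative $\cP$,
\begin{equation}\label{schur}
(U\!E_\cP)\ \Longrightarrow\ (LD_\cP).
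\end{equation}
Lastly, the triangle and Cauchy--Schwarz inequalities give, for $\alpha,\beta>0$,
\begin{equation}\label{tri}
\frac{d^2(x,z)}{\alpha}+\frac{d^2(z,y)}{\beta}\geq\frac{d^2(x,y)}{\alpha+\beta}.
\end{equation}

\begin{Pro}\label{small}
Let $\cP=\bar\Delta+\cV$ be a non-negative generalised Schr\"odinger operator with $\cV\geq-W$. Then $(U\!E_\cP)$ holds. In particular, $(U\!E_\cH)$ and $(LD_\cH)$ hold, and so does \eqref{UEL} for $t\leq1$.
\end{Pro}

\begin{proof}
Let $c$ be as in \eqref{UE}. Choose $q\in(1,2)$ with $q\theta<1$, let $r$ be the conjugate exponent, and choose $\varepsilon\in(0,c)$ so small that
$$\sigma:=\frac rc+\frac q\varepsilon<\frac2\varepsilon.$$
Let $U=\min(W,j)$, where $j\geq1$, and let $k_t$ be the kernel of $e^{-t(\Delta-U)}$. It is symmetric, and $0\leq k_t\leq e^{jt}p_t$. Hence, for each $\tau>0$, there is a least constant $N<\infty$ such that
$$k_t(x,y)\leq N g_t^\varepsilon(y,x)\quad\text{a.e.},\qquad\forall t\in(0,\tau].$$
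We are going to bound $N$; the implicit constants below depend neither on $j$ nor on $\tau$.

By (c) and H\"older's inequality, for $u\geq0$,
$$
e^{-t(\Delta-U)}u\leq\big(e^{-t(\Delta-qU)}1\big)^{1/q}\big(e^{-t\Delta}u^r\big)^{1/r}\lesssim\big(e^{-t\Delta}u^r\big)^{1/r}.
$$
Taking $u=1$ gives $\int k_t(z,y)\,d\mu(z)\lesssim1$. Now take $u=k_t(\cdot,y)$, with $2t\leq\tau$. Since $(r-1)/r=1/q$,
\begin{align*}
k_{2t}(x,y)&\lesssim\left(\int_Mp_t(x,z)\,k_t(z,y)^{r-1}\,k_t(z,y)\,d\mu(z)\right)^{1/r}\\
&\lesssim N^{1/q}\sup_{z\in M}\ g_t^c(x,z)^{1/r}g_t^\varepsilon(y,z)^{1/q}\\
&\leq \frac{N^{1/q}}{V(x,\sqrt t)^{1/r}V(y,\sqrt t)^{1/q}}\exp\left(-\frac{d^2(x,y)}{\sigma t}\right),
\end{align*}
by \eqref{tri}. As $1/\sigma>\varepsilon/2$, it follows from \eqref{swap} and \eqref{VD} that
$$k_{2t}(x,y)\lesssim N^{1/q}g^\varepsilon_{2t}(y,x).$$
Thus $N\lesssim N^{1/q}$, that is $N\lesssim1$. By symmetry, $k_t(x,y)\lesssim g_t^\varepsilon(x,y)$ for all $t>0$.

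The potential of $\cP_j=\cP+(W-j)_+$ is bounded below by $-U$. By (b), $\|e^{-t\cP_j}(x,y)\|\lesssim g_t^\varepsilon(x,y)$ uniformly in $j$. Letting $j\to\infty$ and using (d), we obtain $(U\!E_\cP)$.

For the last assertion, take $\cP=\cH$ and use \eqref{schur}, then take $\cP=\cL+\|\cW_0\|_\infty$.
\end{proof}

\section{Subcriticality and harmonic sections}\label{sec-harm}

For $\lambda\geq0$, define
$$\cA_\lambda=\int_0^\infty e^{-\lambda t}\,\cB e^{-t\cH}\cB\,dt.$$
By $(LD_\cH)$ and $(V^\infty)$, the integral converges in norm, and $\cA_\lambda$ increases to $\cA_0$, in norm, as $\lambda\downarrow0$. The integrand is non-negative and has a bounded kernel supported in $K_0\times K_0$, so it is Hilbert--Schmidt. Hence $\cA_0$ is non-negative and compact.

For $\lambda>0$ we have $\cA_\lambda=\cB(\cH+\lambda)^{-1}\cB$, and we set
$$\cF_\lambda=I+\cB(\cL+\lambda)^{-1}\cB\geq I.$$
Multiplying $(\cL+\lambda)^{-1}=(\cH+\lambda)^{-1}+(\cH+\lambda)^{-1}\cB^2(\cL+\lambda)^{-1}$ by $\cB$ on both sides gives $\cF_\lambda-I=\cA_\lambda\cF_\lambda$, that is
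\begin{equation}\label{inverse}
\cF_\lambda=(I-\cA_\lambda)^{-1}.
\end{equation}

\begin{Lem}\label{BS}
The strong subcriticality of $\cL$, the inequality $\|\cA_0\|<1$ and the equality $\Ker(I-\cA_0)=\{0\}$ are equivalent. They follow from \eqref{LD}.
\end{Lem}

\begin{proof}
For $\delta>0$, let $h=\delta+\int G(\cdot,y)W(y)\,d\mu(y)$. Then $\Delta h=W$ and $\delta\leq h\leq\delta+\theta$. For $\omega\in C_0^\infty(E)$ and $u=|\omega|$,
$$
\int_M\frac{Wu^2}{h}=\int_M\Big(\nabla h,\nabla\frac{u^2}{h}\Big)=\int_M\Big(|\nabla u|^2-\Big|\nabla u-\frac uh\nabla h\Big|^2\Big)\leq\int_M|\nabla\omega|^2.
$$
Letting $\delta\to0$, we get $\int W|\omega|^2\leq\theta\int|\nabla\omega|^2$, and therefore
\begin{equation}\label{forms}
(1-\theta)\,Q_+\leq Q_\cH\leq Q_+.
\end{equation}

For $\lambda>0$, the number $\|\cA_\lambda\|=\|\cB(\cH+\lambda)^{-1/2}\|^2$ is the least $a$ such that $\|\cB\omega\|_2^2\leq a\,(Q_\cH(\omega)+\lambda\|\omega\|_2^2)$ on $C_0^\infty(E)$. Hence $\|\cA_0\|$ is the least $a$ such that $\|\cB\omega\|_2^2\leq a\,Q_\cH(\omega)$, in other words such that $Q_\cL\geq(1-a)Q_\cH$. Since $\cL\geq0$, we have $\|\cA_0\|\leq1$, and by \eqref{forms} the inequality is strict if and only if $\cL$ is strongly subcritical. Since $\cA_0$ is compact and non-negative, it is strict if and only if $1$ is not an eigenvalue.

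If \eqref{LD} holds, then $\|\cF_\lambda\|\leq 1+\int_0^\infty\|\cB e^{-t\cL}\cB\|\,dt=:C<\infty$. By \eqref{inverse}, $I-\cA_\lambda\geq C^{-1}$ for all $\lambda>0$, so $\|\cA_0\|\leq1-C^{-1}$.
\end{proof}

To relate $\cA_0$ to harmonic sections we need a uniqueness statement.

\begin{Lem}\label{liouville}
For $1<p<\infty$, one has $\Ker_{L^p}(\cH)=\{0\}$.
\end{Lem}

\begin{proof}
By \eqref{K} and a Neumann series, the equation $h=1+\int G(\cdot,y)W(y)h(y)\,d\mu(y)$ has a solution with $1\leq h\leq(1-\theta)^{-1}$. It satisfies $\Delta h=Wh$. Let $\omega\in\Ker_{L^p}(\cH)$. By (a) and (b), the function $v=|\omega|/h\in L^p$ is locally Lipschitz, and $\Delta|\omega|\leq W|\omega|$. So, for every compactly supported Lipschitz function $\psi\geq0$,
$$
\int_Mh^2(\nabla v,\nabla\psi)=\int_M\big(\nabla|\omega|,\nabla(h\psi)\big)-\int_M\big(\nabla h,\nabla(|\omega|\psi)\big)\leq0.
$$
Take $\psi=\chi^2(v+\delta)^{p-1}$, where $\delta>0$ and $\chi=(1-d(x_0,\cdot)/R)_+$. The Cauchy--Schwarz inequality yields
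$$
\int_Mh^2\chi^2(v+\delta)^{p-2}|\nabla v|^2\leq\frac4{(p-1)^2}\int_Mh^2(v+\delta)^p|\nabla\chi|^2.
$$
Let $\delta\to0$, then $R\to\infty$. The right-hand side tends to $0$, so $\nabla v=0$ a.e.\ on $\{v>0\}$, and $v$ is constant. As $\mu(M)=\infty$ by $(V^\infty)$, we conclude that $v=0$.
\end{proof}

\begin{Pro}\label{kernel}
Let $1<p<\infty$ and assume \eqref{Vp}. Then $\omega\mapsto\cB\omega$ is an isomorphism from $\Ker_{L^p}(\cL)$ onto $\Ker(I-\cA_0)$.
\end{Pro}

\begin{proof}
For $\xi\in L^2(E)$ supported in $K_0$, set $\cG\xi=\int_0^\infty e^{-t\cH}\xi\,dt$. By $(U\!E_\cH)$ and \eqref{point}, $\|e^{-t\cH}\xi\|_\infty\lesssim\gamma(t)\|\xi\|_1$ for $t\geq1$. Hence the integral converges in $L^2_{loc}$, and letting $\tau\to\infty$ in $\cH\int_0^\tau e^{-t\cH}\xi\,dt=\xi-e^{-\tau\cH}\xi$ gives $\cH\cG\xi=\xi$ in the sense of distributions. Note also that $\cB\cG\cB=\cA_0$.

If moreover $\xi$ is bounded, then \eqref{mass} and \eqref{massK} give $\|e^{-t\cH}\xi\|_1\lesssim1$ and $\|e^{-t\cH}\xi\|_\infty\lesssim\gamma(t)$ for all $t>0$. Thus $\|e^{-t\cH}\xi\|_p\lesssim\gamma(t)^{1-1/p}$, and by \eqref{Vp} the integral defining $\cG\xi$ converges in $L^p$.

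Let $\omega\in\Ker_{L^p}(\cL)$. By (a), $\cW_0\omega$ is bounded, so $\omega-\cG\cW_0\omega\in\Ker_{L^p}(\cH)$. By Lemma \ref{liouville},
\begin{equation}\label{repr}
\omega=\cG\cW_0\omega=\cG\cB(\cB\omega).
\end{equation}
Therefore $\cB\omega$ determines $\omega$, and $\cB\omega=\cA_0\cB\omega$.

Conversely, let $\varphi=\cA_0\varphi$, and set $\omega=\cG\cB\varphi$. Then $\cB\omega=\varphi$ and $\cH\omega=\cB\varphi=\cW_0\omega$, that is $\cL\omega=0$. By (a), $\cB\varphi=\cW_0\omega$ is bounded, hence $\omega\in L^p$.
\end{proof}

\begin{Rem}\label{generator}
Since the integral in \eqref{repr} converges in $L^p$, the section $\omega$ belongs to the domain of the generator of $e^{-t\cH}$ on $L^p$. This is also the domain of the generator of $e^{-t\cL}$, because $\cW_0$ is bounded. So Theorem \ref{main} is unchanged if $\Ker_{L^p}(\cL)$ is understood as the kernel of that generator.
\end{Rem}

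\section{Local decay estimates}\label{sec-decay}

The aim of this section is to transfer local decay from $\cH$ to $\cL$.

\begin{Pro}\label{decay}
If $\|\cA_0\|<1$, then \eqref{LD} holds.
\end{Pro}

The proof rests on the following inequality, in which no geometry is involved.

\begin{Lem}\label{powers}
If $\|\cA_0\|<1$, there is a constant $C$, depending only on $n$ and $\|\cA_0\|$, such that
$$\|\cB(\cL+\lambda)^{-n-1}\cB\|\leq C\,\|\cB(\cH+\lambda)^{-n-1}\cB\|,\qquad\forall\lambda>0.$$
\end{Lem}

\begin{proof}
For $j\geq1$, the derivatives of $\cA_\lambda$ and $\cF_\lambda$ with respect to $\lambda$ are
$$
\cA_\lambda^{(j)}=(-1)^jj!\,\cB(\cH+\lambda)^{-j-1}\cB,\qquad\cF_\lambda^{(j)}=(-1)^jj!\,\cB(\cL+\lambda)^{-j-1}\cB.
$$
Fix $\lambda>0$ and set $\rho=\|\cB(\cH+\lambda)^{-n-1}\cB\|^{1/n}$. Let $\|\omega\|_2=1$, and let $m$ be the spectral measure of $\cH$ associated with the vector $(\cH+\lambda)^{-1/2}\cB\omega$. Its total mass is $\langle\cA_\lambda\omega,\omega\rangle\leq1$. By H\"older's inequality, for $1\leq j\leq n$,
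$$
\langle\cB(\cH+\lambda)^{-j-1}\cB\omega,\omega\rangle=\int\frac{dm(s)}{(s+\lambda)^j}\leq\left(\int\frac{dm(s)}{(s+\lambda)^n}\right)^{j/n}\leq\rho^j.
$$
Thus $\|\cA_\lambda^{(j)}\|\leq j!\,\rho^j$. Differentiating $(I-\cA_\lambda)\cF_\lambda=I$ and using \eqref{inverse}, we find
$$
\cF_\lambda^{(k)}=\cF_\lambda\sum_{j=1}^k\binom kj\cA_\lambda^{(j)}\cF_\lambda^{(k-j)},\qquad k\geq1.
$$
Since $\|\cF_\lambda\|\leq(1-\|\cA_0\|)^{-1}$, induction gives $\|\cF_\lambda^{(k)}\|\leq C_k\,\rho^k$ for $0\leq k\leq n$, with $C_k$ depending only on $k$ and $\|\cA_0\|$. The case $k=n$ is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Since $e^{-s}\lesssim(1+s)^{-n-1}$ for $s\geq0$, the spectral theorem and Lemma \ref{powers} with $\lambda=1/t$ give
$$
\|\cB e^{-t\cL}\cB\|\lesssim\|\cB(I+t\cL)^{-n-1}\cB\|\lesssim\|\cB(I+t\cH)^{-n-1}\cB\|.
$$
Now $(I+t\cH)^{-n-1}=\frac1{n!}\int_0^\infty s^ne^{-s}e^{-st\cH}\,ds$, and $\gamma(st)\lesssim(1+s^{-\nu/2})\gamma(t)$ by \eqref{VD}. Using $(LD_\cH)$ and $n>\nu/2$, we conclude that
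\[
\|\cB e^{-t\cL}\cB\|\lesssim\int_0^\infty s^ne^{-s}\gamma(st)\,ds\lesssim\gamma(t).\qedhere
\]
\end{proof}

\section{From local decay to Gaussian estimates}\label{sec-gauss}

We now prove the converse of \eqref{schur} for $\cL$.

\begin{Pro}\label{global}
The estimate \eqref{LD} implies \eqref{UEL}.
\end{Pro}

Consider strongly continuous families $S=(S_t)_{t\geq0}$ of bounded operators on $L^2(E)$, with the product
$$(S\star S')_t=\int_0^tS_{t-s}\,\cW_0\,S'_s\,ds.$$
This product is associative, and $(S\star S')^*=S'^*\star S^*$. We say that $S$ is \emph{Gaussian of order $j\geq0$} if, for some $c>0$,
$$\|S_t(x,y)\|\lesssim\min(1,t)^j\,g_t^c(x,y),\qquad\forall t>0.$$

\begin{Lem}\label{conv}
If $S$ and $S'$ are Gaussian of orders $i$ and $j$, then $S\star S'$ is Gaussian of order $i+j+1$.
\end{Lem}

\begin{proof}
As $\cW_0$ is bounded and supported in $K_0$, it is enough to show that
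$$
J:=\int_0^t\!\int_{K_0}g^c_{t-s}(x,z)\,g_s^c(z,y)\,d\mu(z)\,ds\lesssim\min(1,t)\,g_t^{c/4}(x,y).
$$
By \eqref{tri}, the integrand is at most $e^{-cd^2(x,y)/(2t)}\,g^{c/2}_{t-s}(x,z)\,g_s^{c/2}(z,y)$. For $s\leq t/2$ we have $g^{c/2}_{t-s}(x,z)\lesssim V(x,\sqrt t)^{-1}$. For $s\geq t/2$ we have $g_s^{c/2}(z,y)\lesssim V(y,\sqrt t)^{-1}$, by \eqref{swap}. In each case we integrate the other factor over $K_0$ by means of \eqref{massK}. This gives
$$
J\lesssim\left(\frac1{V(x,\sqrt t)}+\frac1{V(y,\sqrt t)}\right)e^{-cd^2(x,y)/(2t)}\int_0^{t/2}\gamma(s)\,ds.
$$
The last integral is $\lesssim\min(1,t)$, because $\gamma$ is bounded and integrable. One more use of \eqref{swap} ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
By Proposition \ref{small}, only times $t\geq1$ have to be considered. Set $T_t=e^{-t\cL}$, $S^0_t=e^{-t\cH}$ and $S^{j+1}=S^j\star S^0$. Each $S^j_t$ is self-adjoint, and $S^j$ is Gaussian of order $j$ by $(U\!E_\cH)$ and Lemma \ref{conv}. Duhamel's formula reads $T=S^0+S^0\star T=S^0+T\star S^0$. By iteration,
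$$T=\sum_{j=0}^nS^j+S^n\star T\qquad\text{and}\qquad T=\sum_{j=0}^nS^j+T\star S^n.$$
Substituting the second identity into the first one, we get
\begin{equation}\label{duhamel}
T=\sum_{j=0}^{2n+1}S^j+S^n\star T\star S^n.
\end{equation}
The finite sum is Gaussian, so it remains to estimate the last term.

Since $n>\nu/2$, \eqref{VD} gives $\min(1,s)^n\,V(z,\sqrt s)^{-1}\lesssim\gamma(s)$ for all $z\in K_0$ and $s>0$. If moreover $s\leq t$ and $t\geq1$, then
$$\frac{d^2(z,y)}s\geq\frac{d^2(z,y)}t\geq\frac{d^2(x_0,y)}{2t}-\max_{K_0}d^2(x_0,\cdot).$$
Hence there is $c>0$ such that, with $\phi_t(y)=e^{-cd^2(x_0,y)/t}$, one has $\|S^n_s(z,y)\|\lesssim\gamma(s)\phi_t(y)$ for $z\in K_0$ and $s\leq t$. Consequently,
$$\|\cB S_s^n\omega\|_2\lesssim\gamma(s)\,\|\phi_t\omega\|_1,\qquad 0<s\leq t.$$
Together with \eqref{LD}, this yields
\begin{align*}
|\langle(S^n\star T\star S^n)_t\,\omega,\xi\rangle|
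&\leq\iint_{\substack{s,s'>0\\ s+s'<t}}\big|\big\langle(\cB T_{t-s-s'}\cB)\,\cB S^n_s\omega,\ \cB S^n_{s'}\xi\big\rangle\big|\,ds\,ds'\\
&\lesssim(\gamma*\gamma*\gamma)(t)\,\|\phi_t\omega\|_1\,\|\phi_t\xi\|_1,
\end{align*}
where $*$ is the convolution on $(0,\infty)$. As $\gamma$ is non-increasing, $(V^\infty)$ and \eqref{VD} give $(\gamma*\gamma)(s)\leq2\gamma(s/2)\int_0^\infty\gamma\lesssim\gamma(s)$ for all $s>0$. Thus $\gamma*\gamma*\gamma\lesssim\gamma$, and by \eqref{weak},
$$
\|(S^n\star T\star S^n)_t(x,y)\|\lesssim\gamma(t)\,\phi_t(x)\,\phi_t(y).
$$
Finally, $\gamma(t)\phi_t(x)^{1/2}\lesssim V(x,\sqrt t)^{-1}$ by \eqref{swap}, and $\phi_t(x)^{1/2}\phi_t(y)\leq e^{-cd^2(x,y)/(3t)}$ by \eqref{tri}. So the kernel of the last term of \eqref{duhamel} is $\lesssim g_t^{c/3}(x,y)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

Since $\kappa>2$, condition $(V^\infty)$ holds, and all the preceding results apply.

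Assume i). Then \eqref{LD} holds by \eqref{schur}, and ii) follows from Lemma \ref{BS}.

Assume ii). Then $\|\cA_0\|<1$ by Lemma \ref{BS}. Proposition \ref{decay} gives \eqref{LD}, and Proposition \ref{global} gives i). So far \eqref{VL} has only been used through $(V^\infty)$, as announced in Remark \ref{nonpar}.

Let now $p$ be any exponent in $\left(\frac\kappa{\kappa-2},\infty\right)$. Then \eqref{Vp} holds. By Proposition \ref{kernel}, $\Ker_{L^p}(\cL)=\{0\}$ if and only if $\Ker(I-\cA_0)=\{0\}$, and by Lemma \ref{BS} this is equivalent to ii). Hence both forms of iii) are equivalent to ii). If $\kappa>4$, then $\frac{\kappa}{\kappa-2}<2$, and one may take $p=2$. \qed

\end{document}
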